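# ON THE NECESSITY OF MARTINGALE APPROXIMATIONS

Claude

*Autonomous unpublished manuscript*

Let $S_n=g(W_1)+\cdots+g(W_n)$, where $W_k$ is a stationary, ergodic Markov chain. If $S_n$ is within $o(\sqrt n)$ in $L^2$ of a martingale with stationary increments, then the conditional central limit theorem holds. For a fixed chain the converse is known to be false. Here the converse is shown to be true once the chain may be enlarged, and the martingale may then be taken to be a Gaussian or a coin-tossing random walk. The first main result needs no moment or mixing conditions. Whenever $(S_n-a_n)/b_n$ converges conditionally to a nondegenerate law, normal or not, it differs by $o_P(1)$ from a normalized random walk whose steps are jointly stationary with the chain and independent of the joint past. The second main result characterizes the stationary sequences that have a nondegenerate martingale approximation for some filtration. They are those whose block sums converge to white noise in the quadratic Ornstein distance. For these the martingale differences may be taken to be i.i.d. functions of the sequence itself.

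## 1. Introduction.

Throughout, $W_k$, $k\in\mathbb Z$, is a stationary, ergodic Markov chain with marginal distribution $\pi$, and $\mathcal F_k=\sigma\{W_j:j\le k\}$. For a real measurable function $g$, let $X_k=g(W_k)$ and $S_n=X_1+\cdots+X_n$. Every stationary, ergodic sequence arises in this way, with $W_k=(\ldots,X_{k-1},X_k)$. For any other sequence $Z$, write $S_n(Z)=Z_1+\cdots+Z_n$, and let $\|\cdot\|$ be the $L^2$ norm. When $X_0$ has mean 0 and finite variance, a *martingale approximation* is a square integrable $\mathcal F_n$-martingale $M_n$, with increments jointly stationary with the chain, for which

$$\|S_n-M_n\|=o(\sqrt n).\tag{1}$$

Given constants $a_n$ and $b_n>0$, let $Y_n=(S_n-a_n)/b_n$, and let $F_n(w;\cdot)$ be the distribution function of $Y_n$ given $W_0=w$. Say that $Y_n$ *converges conditionally* to $F$ if

$$\lim_{n\to\infty}\int d[F,F_n(w;\cdot)]\,\pi\{dw\}=0,\tag{2}$$

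where $d$ is the Lévy metric. The *conditional central limit theorem* (CCLT) asserts that $E(S_n^2)/n\to\kappa^2<\infty$ and that $S_n/\sqrt n$ converges conditionally to $N(0,\kappa^2)$.

Gordin's method [4] is to prove limit theorems by way of (1), which implies the CCLT [9]. The question studied here is how far the method reaches. For a given chain, criteria for (1) are due to Volný [14] and to Zhao and Woodroofe [17], and for its maximal form to Gordin and Peligrad [5]. Criteria for the CCLT are due to Dedecker and Merlevède [2] and to Wu and Woodroofe [16], who use a different martingale for each $n$. The two properties do not coincide. Example 6 of [17] satisfies the CCLT but not (1), and Theorem 3 of that paper gives partial converses for superpositions of linear processes.

It turns out that the gap comes entirely from the choice of chain. An *extension* of $W$ is a stationary, ergodic Markov chain $\tilde W$ with $W_k=\psi(\tilde W_k)$ for some measurable $\psi$. The sums $S_n$ are then additive functionals of $\tilde W$ too. A *driving sequence* is a real sequence $Z$, on a possibly larger probability space, such that $(W_k,Z_k)$ is stationary and ergodic and

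$$Z_k\ \text{ is independent of }\ \sigma\{W_j,Z_j:j<k\}.$$

Such a sequence is i.i.d. If it is centered, then $S_n(Z)$ is a martingale for the extension $\tilde W_k=(W_j,Z_j)_{j\le k}$.

Section 3 shows that (2) holds for a nondegenerate $F$ iff $F$ is stable, of index $\alpha$ say, and there is a driving sequence whose normalized sums converge in distribution to $F$ and satisfy

$$\frac{S_n-a_n}{b_n}-\frac{S_n(Z)-c_n}{n^{1/\alpha}}\to0\quad\text{in probability}.\tag{3}$$

The distribution of $Z_0$ may be any member of the domain of normal attraction of $F$. Section 4 deduces that *the CCLT holds iff there is a martingale approximation in some extension*. It also shows that every nondegenerate limit theorem for sums of a strongly mixing sequence, with $b_n\to\infty$, has the form (3).

Gordin's original formulation does not require $X$ to be adapted to the filtration of the martingale. Section 5 gives a necessary and sufficient condition for an approximation of this kind, in terms of the distribution of $X$ alone. In this setting the probability space need not be enlarged.

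Approximation of dependent sums by random walks has a long history; see [10] for results in probability with stable limits. Those couplings are not required to be stationary. The requirement is a real one, since even the almost sure invariance principle does not imply a stationary coupling (Example 2). The proofs below borrow the sequential ranks of Rényi [11], the entropy couplings of Marton [8] and Talagrand [13], and, from Ornstein theory [12], the idea of improving a joining by small changes on longer and longer blocks. Section 2 collects some preliminaries.

## 2. Preliminaries.

Intervals are intervals of integers, and $Y(I)=(\sum_{t\in I}X_t-a_{|I|})/b_{|I|}$. Let

$$\|V\|_0=E\min(1,|V|),\qquad \Delta(V)=\inf_c\|V-c\|_0 .$$

Both are subadditive. "Uniform" means uniform on $(0,1)$, $F^{-1}$ is the quantile function, and $\xi,\xi_1,\xi_2,\ldots$ are i.i.d. with distribution $F$. Shannon entropy is written $\mathrm{Ent}$, and $C$ is a constant that may change from line to line.

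LEMMA 1. *Suppose (2), and let $\eta$ be uniform and independent of the chain. There is a function $\hat Y_n$ of $(W_0,\ldots,W_n,\eta)$ that has distribution $F$, is independent of $\mathcal F_0$, and satisfies $\|Y_n-\hat Y_n\|_0\to0$.*

PROOF. The variable $V=(1-\eta)F_n(W_0;Y_n-)+\eta F_n(W_0;Y_n)$ is uniform given $\mathcal F_0$, and $Y_n=F_n^{-1}(W_0;V)$ w.p.1. Let $\hat Y_n=F^{-1}(V)$. The last assertion follows from (2), since weak convergence implies a.e. convergence of quantile functions. □

In particular, if $I_1,\ldots,I_r$ are disjoint intervals whose lengths tend to infinity, then $(Y(I_1),\ldots,Y(I_r))$ converges in distribution to $(\xi_1,\ldots,\xi_r)$. The first part of the next proof is the classical argument for mixing sequences ([7], Chapter 18).

LEMMA 2. *Suppose (2) with $F$ nondegenerate. Then $F$ is stable, of some index $\alpha\in(0,2]$. Moreover, there are numbers $\theta(N,r)$, tending to 0 as $N\to\infty$ for each $r$, with the following property. If $(0,N]$ is partitioned into at most $r$ intervals $I_i$, and $0\le v_i\le w_i:=(|I_i|/N)^{1/\alpha}$, then*

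$$\Delta\Big(Y_N-\sum_iv_iY(I_i)\Big)\le\Delta(\lambda\xi)+\theta(N,r),\qquad \lambda^\alpha=\sum_i(w_i-v_i)^\alpha.\tag{4}$$

PROOF. Split $(0,rn]$ into $r$ equal parts. By the convergence of types theorem, $\xi_1+\cdots+\xi_r$ has the type of $F$, so $F$ is stable. Thus, for $v_i\ge0$, $\sum v_i\xi_i$ is distributed as $(\sum v_i^\alpha)^{1/\alpha}\xi$ plus a constant.

Let $B_n=b_n^\alpha$. Splitting $(0,k+l]$ at $k$ and using convergence of types again gives $B_{k+l}\sim B_k+B_l$ as $k,l\to\infty$. Iterating the case $|k-l|\le1$ shows that $B_n\to\infty$. An interval of bounded length is therefore negligible, and the relation holds whenever $k+l\to\infty$. Hence $B_{rn}\sim rB_n$, and $B_k\le(1+o(1))B_n$ uniformly in $k\le n$. If $k/n\to t<j/r$, then eventually $k\le j\lfloor n/r\rfloor$, so $\limsup B_k/B_n\le j/r$. Applying this to $n-k$ as well shows that $B_k/B_n\to t$ whenever $k/n\to t\in[0,1]$.

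It suffices to check (4) along sequences for which the number of intervals is fixed and all $w_i$ and $v_i$ converge. Up to a constant, the variable on the left is $\sum(b_{|I_i|}/b_N-v_i)Y(I_i)$. Terms with $w_i\to0$ are negligible, because the $Y_n$ are tight. The remaining sum converges in distribution to a translate of $(\lim\lambda)\xi$. □

From now on, $H$ denotes a distribution in the *domain of normal attraction* of $F$. This means that, for some $c_n$, $(S_n(Z)-c_n)/n^{1/\alpha}$ converges in distribution to $F$ when the $Z_k$ are i.i.d. with distribution $H$. One may always take $H=F$. If $\alpha=2$, then $H$ has finite variance, and if $\alpha<2$, then $H(-x)+1-H(x)\le Cx^{-\alpha}$ ([7], Chapter 2).

For uniform random variables $U$ and $U'$, define the distance

$$D(U,U')=\sup_{0<u<1}\frac{E|1\{U\le u\}-1\{U'\le u\}|}{\sqrt{u(1-u)}}.$$

It dominates $E|U-U'|$ and is lower semicontinuous under convergence in probability.

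LEMMA 3. *For each $N$, let $U$ and $U'$ be jointly stationary sequences, each i.i.d. uniform, and let $Z_t=H^{-1}(U_t)$ and $Z_t'=H^{-1}(U'_t)$. If $\sqrt N\,D(U_0,U_0')\to0$, then $N^{-1/\alpha}S_N(Z-Z')\to0$ in probability.*

PROOF. Let $T_A(z)=\max(-A,\min(z,A))$. Since $Z_t\le x$ iff $U_t\le H(x)$,

$$E|T_A(Z_t)-T_A(Z_t')|\le D(U_0,U_0')\int_{-A}^A\sqrt{H(x)(1-H(x))}\,dx.$$

Fix $a>0$, and take $A=aN^{1/\alpha}$ if $\alpha<2$ and $A=a$ if $\alpha=2$. In both cases the integral is $O(N^{1/\alpha-1/2})$, so the assertion holds for the truncated variables. If $\alpha<2$, truncation changes one of the $2N$ variables with probability at most $Ca^{-\alpha}$. If $\alpha=2$, the two sums of remainders have equal means, and variances at most $NE(Z_0^2;|Z_0|>a)$. Now let $a\to\infty$. □

## 3. Driving sequences.

Suppose that (2) holds with $F$ nondegenerate, and fix $H$. The driving sequence will be built in stages, starting from an i.i.d. sequence independent of the chain. At each stage the sequence is altered on certain blocks, so that its sum over a block reproduces the sum of the $X_t$ over the *next* block. This lag preserves independence from the past.

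The alteration is too slight to affect sums over much shorter intervals, but it spoils sums over intervals of about its own length. It is therefore made on only a small fraction of the time axis. These fractions tend to 0, but their sum diverges.

Lemmas 1 and 2 apply both to the chain and to i.i.d. variables with distribution $H$. Let $\theta(N,r)$ serve for both, and let $\varepsilon(x)\downarrow0$ bound the error in Lemma 1 for both, for all $n\ge x$. Choose integers $2\le K_1\le K_2\le\cdots$ tending to infinity so slowly that $K_{2j}\le K_j+1$ and, with $r_m=K_m^{6K_m^2}$,

$$r_m\,\varepsilon(2^{m/2-1})\to0,\qquad \sup_{N\ge2^m}\theta(N,r_m)\to0.\tag{5}$$

Put

$$n_0=0,\quad n_1=2,\quad n_{j+1}=K_j^5n_j,\quad L_j=K_jn_j,\quad q_j=2^{K_j^3}\qquad(j\ge1).$$

For each level $j\ge1$, mark every integer with probability $1/(K_jL_j)$, independently of everything else. A *stretch* of level $j$ is an interval $(s,s+L_j]$ such that $s$ has a mark of level $j$ and no point of the interval has one. Stretches of the same level are disjoint. The probability $p_j$ that a given integer lies in one of them satisfies $1/(2K_j)\le p_j\le1/K_j$.

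Divide each stretch of level $j$ into $K_j$ *blocks* of length $n_j$, and call all but the last of these *active*. For an active block $B=(e-n_j,e]$, let

$$B^+=(e,e+n_j],\qquad B^\circ=(e+2n_{j-1},e+n_j].$$

Two lemmas are needed. They are proved after Theorem 1.

LEMMA 4. *There are sequences $U^0,U^1,\ldots$, each a shift-equivariant measurable function of the chain and of an independent i.i.d. auxiliary sequence that includes the marks, with the following properties. Write $Y^j(I)=(\sum_{t\in I}H^{-1}(U^j_t)-c_{|I|})/|I|^{1/\alpha}$. Conditionally on all the marks:*

(i) *$U^j_t$ is uniform and independent of $\sigma\{W_s,U^j_s:s<t\}$;*

(ii) *$U^j=U^{j-1}$ outside the stretches of level $j$;*

(iii) *$\|Y^j(B)-Y(B^\circ)\|_0\le2\varepsilon(n_j/2)+2/q_j$ for each active block $B$ of level $j$.*

*Moreover, unconditionally,*

$$D(U_0^j,U_0^{j-1})\le C\sqrt{K_j^3/n_j}.\tag{6}$$

Given a large $N$, define $m$ by $n_m\le N<n_{m+1}$. Call a stretch *good* if its level $j$ satisfies $m-K_m^2\le j<m$, it lies in $(0,N]$, and it meets no stretch with level in $(j,m+1]$. Good stretches are disjoint. Let $\mathcal B$ be the set of their active blocks. Since $K_m=O(\log m)$, the levels concerned satisfy $j\ge m/2$, and hence $K_j\ge K_m-1$, for large $N$.

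LEMMA 5. *$N^{-1}\sum_{B\in\mathcal B}|B|\to1$ in probability as $N\to\infty$.*

THEOREM 1. *Let $F$ be nondegenerate. The following are equivalent:*

(a) *$(S_n-a_n)/b_n$ converges conditionally to $F$.*

(b) *$F$ is stable, and for some $H$ in its domain of normal attraction there is a driving sequence with marginal distribution $H$ for which (3) holds.*

(c) *$F$ is stable, and there is such a driving sequence for every $H$ in its domain of normal attraction.*

PROOF. Clearly (c) implies (b). Also (b) implies (a), because $S_n(Z)$ is independent of $\mathcal F_0$.

Suppose (a). Then $F$ is stable by Lemma 2. By (6), $U^j_t$ converges in $L^1$ to a limit $U_t$, and property (i), without the conditioning, passes to the limit. The sequence $(W_t,U_t)$ is stationary and ergodic, being a factor of the product of an ergodic sequence and an i.i.d. sequence. So $Z_t=H^{-1}(U_t)$ is a driving sequence.

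Let $n_m\le N<n_{m+1}$. Since $K_j\le2K_{j-1}$, (6) gives

$$\sqrt N\,D(U_0,U_0^{m+1})\le C\sum_{j\ge m+2}\Big(\frac{K_j^3}{K_{m+1}^5\cdots K_{j-1}^5}\Big)^{1/2}\le\frac C{K_{m+1}}\to0.$$

Write $Y'(I)=Y^{m+1}(I)$ and $Y'_N=Y'((0,N])$. By Lemma 3, it suffices to show that $Y_N-Y_N'\to0$ in probability.

Condition on the marks. This does not change the distribution of the chain, and $U^{m+1}$ remains i.i.d. uniform by (i). The intervals $B$, $B\in\mathcal B$, are disjoint subintervals of $(0,N]$, and so are the intervals $B^\circ$. There are at most $n_{m+1}/n_{m-K_m^2}\le K_m^{5K_m^2+5}$ of each. For large $N$, either family can therefore be completed to a partition of $(0,N]$ into at most $r_m$ intervals.

Apply (4) to each partition, with weight $v_B=(|B^\circ|/N)^{1/\alpha}$ on the interval belonging to $B$ and weight 0 on the added intervals. This gives

$$\Delta\Big(Y_N-\sum_{\mathcal B}v_BY(B^\circ)\Big)\le\Delta(\lambda\xi)+\theta(N,r_m),$$

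$$\Delta\Big(Y'_N-\sum_{\mathcal B}v_BY'(B)\Big)\le\Delta(\lambda'\xi)+\theta(N,r_m),$$

where

$$\lambda^\alpha=1-\sum_{\mathcal B}\frac{|B^\circ|}N,\qquad \lambda'^{\,\alpha}=1-\sum_{\mathcal B}\frac{|B|}N+\sum_{\mathcal B}\frac{(|B|^{1/\alpha}-|B^\circ|^{1/\alpha})^\alpha}N.$$

Since $|B^\circ|/|B|\to1$ uniformly on $\mathcal B$, Lemma 5 shows that $\lambda$ and $\lambda'$, as functions of the marks, tend to 0 in probability.

If $B\in\mathcal B$ has level $j$, then $Y'(B)=Y^j(B)$ by (ii). Since $v_B\le1$ and $n_j\ge2^j$, (iii) and (5) give

$$\Big\|\sum_{\mathcal B}v_B[Y'(B)-Y(B^\circ)]\Big\|_0\le2r_m\Big[\varepsilon(2^{m/2-1})+2^{-(K_m-1)^3}\Big]\to0.$$

Thus there are constants $\gamma_N$, depending on the marks, for which the conditional value of $\|Y_N-Y_N'-\gamma_N\|_0$ tends to 0 in probability. The conditional distributions of $Y_N$ and $Y_N'$ do not depend on the marks, and both converge to $F$. Hence $\gamma_N\to0$ in probability, and (3) follows. □

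PROOF OF LEMMA 4. Let $U^0$ be i.i.d. uniform and independent of the chain and the marks. The induction carries one more hypothesis: $U^j_t$ is measurable with respect to $\mathcal F_{t+2n_j}$, the marks, and the auxiliary variables used in stages $0,\ldots,j$.

Suppose that $U=U^{j-1}$ has been built. Write $n=n_j$, $\ell=2n_{j-1}$, $q=q_j$ and $\mathcal G_t=\sigma\{W_s,U_s:s\le t\}$. Take new independent uniform variables $\eta_t,\eta'_t,\eta''_t$.

The construction is described for fixed marks. The same rules are used at every location, and the conditional densities in Step 2 can be taken to be translates of one version, computed with the marks included in the conditioning. The result is therefore shift-equivariant and measurable.

*Step 1: labels.* For an active block $B=(e-n,e]$ of level $j$, apply Lemma 1 to the interval $B^\circ$, using $\eta_e$. Call the result $\hat Y$, and let $G_B=\lfloor q\hat Y\rfloor$. Then

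$$G_B\text{ is independent of }\mathcal F_{e+\ell}\vee\sigma\{\text{auxiliary variables other than }\eta_e\}.\tag{7}$$

Also $\|Y(B^\circ)-G_B/q\|_0\le\varepsilon(n/2)+1/q$. Since $\xi$ has a finite moment of positive order,

$$\mathrm{Ent}(G_B)\le\log q+\mathrm{Ent}(\lfloor\xi\rfloor)\le CK_j^3.$$

Let $\mathcal H_t$ be generated by $\mathcal G_t$, the variables $\eta'_s,\eta''_s$ with $s\le t$, and the labels of those active blocks of level $j$ that end at or before $t$.

*Step 2: restoring independence.* If $B^+$ ends before $t$, then $G_B$ is a function of the chain before time $t$ and of one of the $\eta$'s. So if $t$ lies in no $B^+$, then $U_t$ is uniform given $\mathcal H_{t-1}$. In this case put $\tilde U_t=U_t$.

If $t\in B^+$, then for the same reason the distribution of $U_t$ given $\mathcal H_{t-1}$ equals its distribution given $\mathcal G_{t-1}$ and $G_B$. This distribution has a density $f_t$, because $G_B$ is discrete. Using $\eta'_t$, put $\tilde U_t=U_t$ with probability $\min(1,1/f_t(U_t))$, and otherwise draw $\tilde U_t$ from the density proportional to $(1-f_t)^+$. In all cases,

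$$\tilde U_t\text{ is }\mathcal H_t\text{-measurable, uniform, and independent of }\mathcal H_{t-1}.\tag{8}$$

The number $h_t=E\int_0^1f_t\log f_t$ is the mutual information of $U_t$ and $G_B$ given $\mathcal G_{t-1}$. It is at most $\mathrm{Ent}(G_B|\mathcal G_{t-1})-\mathrm{Ent}(G_B|\mathcal G_t)$, so $\sum_{t\in B^+}h_t\le CK_j^3$. Since $x\log x-x+1\ge\frac12[(1-x)^+]^2$, any interval $A\subset(0,1)$ of length $a$ satisfies

$$P[\tilde U_t\in A,\ \tilde U_t\ne U_t]\le E\int_A(1-f_t)^+\le\sqrt{2ah_t}.$$

The events $\{\tilde U_t\le u<U_t\}$ and $\{U_t\le u<\tilde U_t\}$ have equal probability, which is therefore at most $\sqrt{2\min(u,1-u)h_t}$. It follows that

$$\sum_{t\in B^+}D(U_t,\tilde U_t)\le4\sum_{t\in B^+}\sqrt{h_t}\le C\sqrt{nK_j^3}.\tag{9}$$

*Step 3: setting the block sums.* Let $u_1,\ldots,u_n$ be an i.i.d. uniform sample, $O$ its unordered set of values, and $R_k=\#\{i\le k:u_i\le u_k\}$. Then $O,R_1,\ldots,R_n$ are independent, and $R_k$ is uniform on $\{1,\ldots,k\}$ (cf. [11]). These variables determine the sample: $u_n$ is the $R_n$th smallest element of $O$, $u_{n-1}$ is the $R_{n-1}$th smallest of the remaining elements, and so on. The normalized sum $Y^*$ of the $H^{-1}(u_k)$ depends only on $O$. Let $\hat Y^*$ be the variable that Lemma 1 attaches to it.

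For an active block $B=(s,e]$, use $\eta''_e$ to draw $O_B$ from the conditional distribution of $O$ given $\lfloor q\hat Y^*\rfloor=G_B$. Then $(O_B,G_B)$ is distributed as $(O,\lfloor q\hat Y^*\rfloor)$. On $B$, define $U^j$ to be the sample with set of values $O_B$ and ranks $R_k=\lceil k\tilde U_{s+k}\rceil$. Off the active blocks, put $U^j_t=\tilde U_t$.

Property (ii) is clear, and (iii) follows from Step 1 and $\|Y^j(B)-G_B/q\|_0\le\varepsilon(n)+1/q$. The values of $U^j$ on $B$ are $\mathcal H_e$-measurable, and $\mathcal H_t$ involves the chain only up to time $t+n$. This gives the additional induction hypothesis.

To prove (i), note that $W_{t'}$ is $\mathcal H_{t-1}$-measurable for $t'<t$, and so is $U^j_{t'}$ unless $t'$ and $t$ lie in the same active block. Hence (8) settles the case in which $t$ lies in no active block. Now let $t=s+k\in B=(s,e]$. By (7) and the induction hypothesis, $O_B$ is independent of $\mathcal H_{e-1}\vee\sigma(\tilde U_e)$. Together with (8), this shows that, given $\mathcal H_{t-1}$, the variables $R_k,\ldots,R_n,O_B$ are independent with their usual distributions, while $R_1,\ldots,R_{k-1}$ are known. So, given $\mathcal H_{t-1}$, the restriction of $U^j$ to $B$ is distributed as an i.i.d. sample conditioned on its first $k-1$ ranks. That condition involves only the first $k-1$ terms. The $k$th term is therefore uniform and independent of them, which proves (i).

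Finally, let $N_k$ be the number of $U^j_{s+1},\ldots,U^j_{s+k}$ that do not exceed $u$. It is binomial with parameters $k$ and $u$. It is a function of $O_B,R_{k+1},\ldots,R_n$, and so is independent of $\tilde U_{s+k}$. Moreover, $U^j_{s+k}\le u$ iff $R_k\le N_k$, that is, iff $\tilde U_{s+k}\le N_k/k$. Thus

$$E|1\{U^j_{s+k}\le u\}-1\{\tilde U_{s+k}\le u\}|=E|N_k/k-u|\le\sqrt{u(1-u)/k},$$

and $\sum_{t\in B}D(U^j_t,\tilde U_t)\le2\sqrt n$. Add this bound and (9) over the blocks that meet a long interval, and take expectations over the marks. By stationarity, (6) follows. □

PROOF OF LEMMA 5. Since $L_{m-1}=o(N)$, it suffices to show that a point $t$ with $L_{m-1}<t\le N-L_{m-1}$ lies in a member of $\mathcal B$ with probability tending to 1, uniformly in $t$.

Let $J$ be the highest level, up to $m+1$, of a stretch containing $t$, with $J=0$ if there is none. Then

$$P[J\ge m]\le\frac2{K_m},\qquad P[J<m-K_m^2]\le\Big(1-\frac1{2K_m}\Big)^{K_m^2},$$

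and both bounds tend to 0. Suppose that $J=j$ with $m-K_m^2\le j<m$. The level-$j$ stretch containing $t$ then lies in $(0,N]$, and $t$ is in its last block with conditional probability $1/K_j$. If this stretch meets one of level $i\in(j,m+1]$, then the latter has an endpoint within $L_j$ of $t$. The levels are independent and $1-p_i\ge\frac12$, so the conditional probability that this happens for some $i$ is at most $C\sum_{i>j}L_j/L_i\le CK_j^{-5}$. □

## 4. Martingale approximations.

In the square integrable case, Theorem 1 gives the converse to Gordin's argument.

COROLLARY 1. *If $X_0$ has mean 0 and finite variance, then the following are equivalent:*

(a) *The CCLT holds.*

(b) *$S_n$ has a martingale approximation in some extension of the chain.*

(c) *There is a $\kappa\ge0$ such that, for every $H$ with mean 0 and variance 1, some driving sequence with marginal distribution $H$ satisfies $\|S_n-\kappa S_n(Z)\|=o(\sqrt n)$.*

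*If these hold and $\max_{k\le n}S_k^2/n$ is uniformly integrable, then also $\|\max_{k\le n}|S_k-\kappa S_k(Z)|\,\|=o(\sqrt n)$.*

PROOF. Suppose (a). If $\kappa=0$, then (c) is trivial. Otherwise Theorem 1 gives $(S_n-\kappa S_n(Z))/\sqrt n\to0$ in probability. Both $S_n^2/n$ and $S_n(Z)^2/n$ are uniformly integrable, since they converge in distribution and their means converge to the means of the limits. So (c) holds. That (c) implies (b) was noted in Section 1. If (b) holds, then the CCLT holds for the extension [9], and (a) follows by taking conditional expectations given $W_0$.

For the last assertion, let $R_k=S_k-\kappa S_k(Z)$, $l=\lceil n/r\rceil$ and $T_i=\max_{k\le l}|R_{il+k}-R_{il}|$. Then

$$\Big\|\max_{k\le n}|R_k|\Big\|\le r\|R_l\|+\Big\|\max_{i<r}T_i\Big\|,\qquad E\max_{i<r}T_i^2\le Al+rE(T_0^2;T_0^2>Al).$$

Here $T_0^2/l$ is uniformly integrable. Normalize, and let $n$, $r$ and $A$ tend to infinity in that order. □

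The same argument applies to the norming $\sigma_n=\|S_n\|$ of [16]. If $S_n/\sigma_n$ converges conditionally to $N(0,1)$, then a driving sequence satisfies $\|S_n-\sigma_nn^{-1/2}S_n(Z)\|=o(\sigma_n)$. In an extension, the array of martingales used in [16] can thus be replaced by multiples of a single random walk.

For mixing sequences, conditional convergence need not be assumed.

COROLLARY 2. *Let $X$ be stationary and strongly mixing, let $b_n\to\infty$, and let $F$ be nondegenerate. Then $Y_n$ converges in distribution to $F$ iff statement (c) of Theorem 1 holds for the chain $W_k=(\ldots,X_{k-1},X_k)$.*

PROOF. Only the implication from ordinary to conditional convergence needs proof. Choose $l=l_n\to\infty$ so slowly that $S_l/b_n\to0$ in probability. Then $Y_n-Y((l,l+n])\to0$ in probability. For each $z$, the conditional probability of $\{Y((l,l+n])\le z\}$ given $\mathcal F_0$ differs in $L^1$ from $P[Y_n\le z]$ by at most twice the $l$th strong mixing coefficient. This gives (2). □

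EXAMPLE 1 (Superlinear processes). The process in Example 6 of [17] has no martingale approximation for its given chain, but it has one in an extension, by Corollary 1. Any such extension must carry additional information about the future of $W$. Otherwise the conditional expectations $E(X_k|\mathcal F_0)$ would be unchanged, and so would the criterion in Proposition 1 of [17]. Thus the dependence on the future in Lemma 4 cannot be avoided.

## 5. Approximations without a filtration.

In this section $X$ is any stationary, ergodic sequence with mean 0 and finite variance, and $\kappa>0$. A *factor* of $X$ is a sequence $\zeta_k=\phi((X_{k+j})_{j\in\mathbb Z})$ with $\phi$ measurable. Let

$$\rho_n^2=\sup_{k\ge1}\ \inf\ \frac1k\sum_{i=1}^kE\Big(\frac{S_{in}-S_{(i-1)n}}{\sqrt n}-\kappa y_i\Big)^2,$$

where the infimum is over all couplings with i.i.d. standard normal variables $y_1,\ldots,y_k$. This is the quadratic Ornstein distance [6] between the normalized block sums and white noise. For each fixed $k$, convergence of the infimum to 0 amounts to a finite-dimensional central limit theorem with convergence of variances. Condition (b) below asks for uniformity in $k$.

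THEOREM 2. *The following are equivalent:*

(a) *On some probability space there is an ergodic sequence of martingale differences $d_k$, of variance $\kappa^2$ and jointly stationary with $X$, for which $\|S_n-S_n(d)\|=o(\sqrt n)$.*

(b) *$\rho_n\to0$.*

(c) *$X$ has a two-valued i.i.d. factor $\zeta$, with mean 0 and variance $\kappa^2$, for which $\|S_n-S_n(\zeta)\|=o(\sqrt n)$.*

*In particular, the CCLT with $\kappa>0$, for any chain representing $X$, implies (c).*

A martingale approximation in Gordin's sense, for some invariant filtration of a given ergodic system, lies between (c) and (a). So it too is equivalent to (b).

Take $\kappa=1$. Three lemmas are needed, and again their proofs follow that of the theorem. In the last two, $H$ is a fixed two-point distribution with mean 0 and variance 1, on which the constants may depend. An *$H$-sequence* is an i.i.d. sequence with distribution $H$. Let $\tau_n$ be the $L^2$ error in the quantile coupling of its normalized $n$th sum with a standard normal variable, so that $\tau_n\to0$.

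LEMMA 6. *If $\rho_n\to0$, then there is an i.i.d. standard normal sequence $Z$, jointly stationary with $X$, for which $\|S_n-S_n(Z)\|=o(\sqrt n)$.*

LEMMA 7. *Let $(X,\zeta,Z)$ be stationary, where $\zeta$ is an $H$-sequence and $Z$ is i.i.d. standard normal. Suppose that $\tau_n\le\delta\le1$ and $\|S_n(\zeta-Z)\|\le2\delta\sqrt n$. Then there is an $H$-sequence $\zeta'$, jointly stationary with these, for which*

$$P[\zeta'_0\ne\zeta_0]\le\frac{C\delta^{1/4}}{\sqrt n},\qquad \frac{\|S_k(\zeta'-Z)\|}{\sqrt k}\le\tau_n+C\Big(\frac nk\Big)^{1/8}\quad(k\ge n).\tag{10}$$

LEMMA 8. *Let $\chi$ be a finite-valued, stationary, ergodic sequence whose entropy rate exceeds $\mathrm{Ent}(H)$, and let $\zeta'$ be an $H$-sequence jointly stationary with $\chi$. Then the distribution of $(\chi,\zeta')$ is a weak limit of distributions of pairs $(\chi,\zeta'')$ in which $\zeta''$ is both an $H$-sequence and a factor of $\chi$.*

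PROOF OF THEOREM 2. Clearly (c) implies (a). Suppose (a). The CCLT holds for $S_n(d)$ in its own filtration. Applying Lemma 1 to successive blocks couples its normalized block sums with i.i.d. normal variables. By uniform integrability, the $L^2$ error per block tends to 0, and (b) follows from the triangle inequality. The CCLT for a chain representing $X$ implies (b) in the same way.

Suppose (b), and let $Z$ be as in Lemma 6. A sequence of zero entropy is independent of every i.i.d. sequence jointly stationary with it [3], so $X$ has positive entropy. Choose $H$ with smaller entropy. Write $e_k(\zeta)=\|S_k-S_k(\zeta)\|/\sqrt k$ and $\delta_i=2^{-32i}$. With $C$ as in (10), choose $n_0<n_1<\cdots$ so that

$$\tau_{n_i}\le\frac{\delta_{i+1}}4,\qquad \sup_{k\ge n_i}e_k(Z)\le\frac{\delta_i}4,\qquad C\Big(\frac{n_i}{n_{i+1}}\Big)^{1/8}\le\frac{\delta_{i+1}}4,$$

and put $k_i=2^{8i}n_i$.

We construct $H$-sequences $\zeta^i$ that are factors of $X$ and satisfy $\|S_{n_i}(\zeta^i-Z)\|\le2\delta_i\sqrt{n_i}$. For $i=0$ any such factor will do, and one exists by Lemma 8. Given $\zeta^i$, let $\zeta'$ be supplied by Lemma 7 with $n=n_i$ and $\delta=\delta_i$. For $k\le k_i$, the variable $S_k(\zeta'-\zeta^i)/\sqrt k$ has $L^1$ norm at most $C2^{-4i}$ and $L^4$ norm at most $C$. Hölder's inequality and (10) give

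$$\frac{\|S_k(\zeta'-\zeta^i)\|}{\sqrt k}<C2^{-i}\quad(k\le k_i),\qquad e_k(\zeta')<C2^{-i}\quad(k_i\le k\le k_{i+1}),\qquad e_{n_{i+1}}(\zeta')<\delta_{i+1}.$$

These are finitely many strict inequalities. Apply Lemma 8, with $\chi_t$ consisting of $\zeta^i_t$ and a sufficiently fine finite quantization of $X_t$. It yields a factor $\zeta^{i+1}$ that satisfies the same inequalities, and the last of them continues the induction.

Taking $k=1$ shows that $\zeta^i_t$ converges in $L^2$. The limit $\zeta$ is an $H$-sequence and a factor of $X$. For $k_i\le k\le k_{i+1}$,

$$e_k(\zeta)\le e_k(\zeta^{i+1})+C\sum_{l>i}2^{-l}\le C2^{-i},$$

which proves (c). □

The proofs of the lemmas use two transport inequalities, in which KL denotes relative entropy. By Talagrand's inequality [13], the quantile coupling of a distribution $\nu$ on $\mathbb R$ with $N(0,1)$ has mean square error at most $2\,\mathrm{KL}(\nu|N(0,1))$. By Marton's inequality [8], if $\mu$ is a product of $r$ probability measures, then any $\nu$ can be coupled with $\mu$ so that the expected number of differing coordinates is at most $\sqrt{r\,\mathrm{KL}(\nu|\mu)/2}$.

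Lemmas 6 and 7 also share some notation. Let $N=2^M$. For $0\le j\le M$, let $\Pi_j$ be the orthogonal projection of $\mathbb R^N$ onto the vectors that are constant on dyadic intervals of length $2^j$. Let $P_j=\Pi_j-\Pi_{j+1}$, with $\Pi_{M+1}=0$. If a random vector $v$ satisfies $E|P_jv|^2\le s_j^2N2^{-j}$ for all $j$, then for $k\le N$,

$$\Big[\frac1N\sum_{t=0}^{N-k}E(v_{t+1}+\cdots+v_{t+k})^2\Big]^{1/2}\le\sum_j\min(k,2^{j+2})\,2^{-j/2}s_j.\tag{11}$$

Indeed, for $j<M$ the vector $P_jv$ sums to 0 on each dyadic interval of length $2^{j+1}$. Only $2^{j+1}$ terms at either end of a window can therefore contribute, and (11) follows from Minkowski's inequality.

Given $\beta_j\in(0,1]$ and an independent standard normal vector $\omega$, define

$$\Lambda x=\sum_j\big(\sqrt{1-\beta_j}\,P_jx+\sqrt{\beta_j}\,P_j\omega\big).$$

This operation preserves the standard normal distribution $\gamma$. If $y$ has distribution $\gamma$ and is independent of a random element $V$, then joint convexity of relative entropy gives, for any random vector $x$,

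$$E\,\mathrm{KL}\big(\text{law of }\Lambda x\text{ given }V\,\big|\,\gamma\big)\le\sum_j\frac{E|P_j(x-y)|^2}{2\beta_j}.\tag{12}$$

The same holds within the range of any $\Pi_j$.

In both lemmas a coupling is first built on a finite interval. Its origin is then moved to a uniformly chosen point of that interval, and $M\to\infty$. Every weak limit point is stationary and has the correct marginal processes. Bounds averaged over the interval pass to the limit by Fatou's lemma.

PROOF OF LEMMA 6. Choose $\epsilon_j\in(0,1]$ decreasing to 0, with $\epsilon_{j+1}\ge\epsilon_j/\sqrt2$ and $\rho_{2^j}\le C\epsilon_j$. Let $x=(X_1,\ldots,X_N)$ and $\beta_j=\sqrt{\epsilon_j}$. Since $\|S_n\|\le(1+\rho_n)\sqrt n$, we have $E|P_ix|^2\le CN2^{-i}$.

For each $j$, the vector $\Pi_jx$ can be coupled with a standard normal vector $y$ in the range of $\Pi_j$ so that $E|\Pi_jx-y|^2\le C\epsilon_j^2N2^{-j}$. Then, for $i\ge j$,

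$$E|P_i(x-y)|^2\le CN\min(\epsilon_j^22^{-j},2^{-i})\le CN\epsilon_j2^{-(i+j)/2}.$$

Since $\beta_i\ge\beta_j2^{-(i-j)/4}$, (12) shows that $\Pi_j\Lambda x$ has relative entropy at most $C\beta_jN2^{-j}$.

List the Haar coordinates of $\Lambda x$ from the coarsest to the finest, and apply to each the conditional quantile transformation given its predecessors. This produces the Haar coordinates of a standard normal vector $z$. By Talagrand's inequality and the chain rule, $E|\Pi_j(z-\Lambda x)|^2\le C\beta_jN2^{-j}$ for every $j$. The same bound holds for $E|P_j(\Lambda x-x)|^2$. So (11) applies to $v=z-x$ with $s_j=C\sqrt{\beta_j}$. Its right side is $o(\sqrt k)$, uniformly in $M$. □

PROOF OF LEMMA 7. A block of $n$ terms of an $H$-sequence can be generated from a standard normal variable and $n$ independent uniform variables, as follows. The quantile coupling determines the number $A$ of terms equal to the larger value. The terms are then drawn without replacement, the larger value being taken when the next uniform variable is below its current proportion.

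Consider two such runs, starting from $A$ and $A'$, whose uniform variables differ in $h$ places. A disagreement between the outputs at a common uniform variable reduces the difference of the remaining counts by one. Each of the $h$ exceptional steps increases it by at most one. So the outputs differ in at most $|A-A'|+2h$ places.

With additional randomization, represent $N$ consecutive blocks of $\zeta$ in this way, by a standard normal vector $y\in\mathbb R^N$ and an independent uniform vector $V\in(0,1)^{nN}$. Let $x$ be the vector of normalized block sums of $Z$. Then $\|x_i-y_i\|\le3\delta$ for each $i$, so

$$E|P_j(x-y)|^2\le CN\min(\delta^2,2^{-j})\le CN\delta2^{-j/2}.$$

Take $\beta_j=\sqrt\delta\,2^{-j/4}$ and $y'=\Lambda x$. Then $y'$ is standard normal, and $E|P_j(y'-x)|^2\le2\beta_jN2^{-j}$. By (12), the mutual information of $y'$ and $V$ is at most $CN\sqrt\delta$. Marton's inequality, applied conditionally on $y'$, gives a uniform vector $V'$, independent of $y'$, that differs from $V$ in at most $CN\sqrt n\,\delta^{1/4}$ places on average.

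Generate $\zeta'$ from $(y',V')$. It is i.i.d. with distribution $H$, and

$$\sum_iE|A_i'-A_i|\le C\sqrt n\sum_i(2\tau_n+\|y'_i-y_i\|)\le CN\sqrt n\,\delta^{1/4}.$$

This proves the first bound in (10).

A window of length $k\ge n$ consists of at most $k/n$ full blocks and at most two partial blocks. The partial blocks contribute at most $4\sqrt n$ to the norm of the sum of $\zeta'-Z$. On the full blocks, the quantile errors are independent and centered, and they contribute at most $\tau_n\sqrt k$. By (11), the terms $y'_i-x_i$ contribute at most $C\sqrt n\,(k/n)^{3/8}$ in mean square over positions. This proves the second bound. □

PROOF OF LEMMA 8. When $(\chi,\zeta')$ is ergodic, the assertion is the Burton–Rothstein form of Sinai's theorem; see [1] or Chapter 7 of [12]. So it suffices to approximate by ergodic pairs.

Partition $\mathbb Z$ by an independent stationary renewal process whose gaps are $b$ or $b+1$ with equal probability. On each interval $I$ of the partition, independently, draw $\tilde\zeta_I$ from the conditional distribution of $\zeta'_I$ given $\chi_I$. The renewal process is mixing, so $(\chi,\tilde\zeta)$ is ergodic. It converges weakly to $(\chi,\zeta')$ as $b\to\infty$, and $\tilde\zeta_0$ has distribution $H$.

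Given the partition, any union $J$ of consecutive intervals $I$ satisfies

$$\begin{aligned}\mathrm{Ent}(\tilde\zeta_J)&=\mathrm{Ent}(\chi_J)+\mathrm{Ent}(\tilde\zeta_J|\chi_J)-\mathrm{Ent}(\chi_J|\tilde\zeta_J)\\&\ge\mathrm{Ent}(\chi_J)+\sum_I\big[\mathrm{Ent}(\zeta'_I|\chi_I)-\mathrm{Ent}(\chi_I|\zeta'_I)\big]\\&=\mathrm{Ent}(\chi_J)-\sum_I\mathrm{Ent}(\chi_I)+|J|\,\mathrm{Ent}(H).\end{aligned}$$

Hence the entropy rate of $\tilde\zeta$ tends to $\mathrm{Ent}(H)$. By Marton's inequality, $(\chi,\tilde\zeta)$ has a stationary coupling with an $H$-sequence that disagrees with $\tilde\zeta$ at a given site with probability $o(1)$. Almost every ergodic component of this coupling has the same two marginal processes, since both are ergodic. Choose one whose probability of disagreement is no larger than the average. □

Condition (b) of Theorem 2 is unchanged when time is reversed. So a stationary, ergodic sequence has a nondegenerate approximation by some martingale iff it has one by some reversed martingale. The uniformity in $k$ cannot be dropped.

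EXAMPLE 2 (Zero entropy). Volný [15] constructed, in every aperiodic ergodic system, a square integrable function whose sums obey both the weak and the almost sure invariance principles. Take a system of zero entropy. The proof of Theorem 2 shows that (b) forces positive entropy. Hence these sums have no martingale approximation, for any filtration, on any extension of the probability space.
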